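\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\act}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\bx}{\mathbin{\Box}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
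\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Bimod}{\mathsf{Bimod}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Mr}{\cM^{\#}}
\newcommand{\Ml}{{}^{\#\!}\cM}
\newcommand{\ld}[1]{{}^{*}#1}

\title{Pivotal tricategories of bimodule categories\\ via the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives short proofs of Schaumann's results on the tricategory of bimodule categories over finite tensor categories. The tricategory and its duals are obtained from the Yoneda lemma. The pivotal structure for inner-product bimodule categories is obtained by treating objects as module functors. We show that the assertion that \emph{all} inner-product bimodule categories form a pivotal tricategory with duals is false over every field. We determine the largest class for which it is true, and prove it for that class.
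\end{abstract}

\section{Introduction}

Bimodule categories over finite tensor categories model surface defects in three-dimensional topological field theory. Fusion should make them the 1-morphisms of a tricategory, and orientations should give this tricategory duals and a pivotal structure. Schaumann \cite{Sch} constructs the tricategory and introduces inner-product bimodule categories. His main theorem \cite[Thms.~1.3, 5.13]{Sch} says that these form a pivotal tricategory with duals.\footnote{Statements and numbers from \cite{Sch} refer to the arXiv version of May 2014.}

Our aim is a simple proof, but one qualification has to come first. \emph{The theorem cannot be proved as printed}, because the tensor product of two inner-product bimodule categories need not be an inner-product bimodule category. We give a counterexample and prove the theorem for the largest class in which it holds. The assertions that do not involve closure under the tensor product are proved without restriction. No result of \cite{Sch} is used.

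\paragraph{Bimodule categories as 2-functors}
A $(\cD,\cC)$-bimodule category $\cM$ defines a strict 2-functor $\Fun_\cD(\cM,-)$ from $\cD$-module categories to $\cC$-module categories. By the Yoneda lemma no information is lost in this way. The tensor product $\bx$ becomes composition of 2-functors, which is strictly associative, and the dual categories $\Mr$ and $\Ml$ become adjoint 2-functors.

\paragraph{Objects as module functors}
An object $m\in\cM$ is a module functor $\cD\to\cM$. The two sides of an inner-product structure are the left and the right adjoint of this functor, so the structure amounts to isomorphisms $a_m\colon m\to m^{ll}$ to the double left adjoints. Everything else is forced by the rule $a_{G\circ F}=a_G\circ a_F$: both $F(m)$ and $m\bx n$ are composites of module functors.

\paragraph{Results}
The first theorem is \cite[Thm.~1.2]{Sch}, together with the existence of duals.

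\begin{theorem}\label{thm:A}
There is an algebraic tricategory $\Bimod$ of finite tensor categories, finite bimodule categories, right exact bimodule functors and bimodule natural transformations, with composition $\bx$. Every 1-morphism $\cM$ has right dual $\Mr$ and left dual $\Ml$.
\end{theorem}

In \cite{Sch}, following \cite{Gr}, the coherence data are built from multi-balanced functors. A general $(\infty,n)$-categorical construction is given in \cite{JFS}, and the duals are also found in \cite{DSS20}. Replacing a tensor category by its 2-category of modules is a familiar idea, see \cite{DR,De} for the semisimple case. Here it is used to construct the tricategory, and no coherence diagram for bimodule categories has to be checked.

We call $\cM$ \emph{perfect} if $\cM\bx-$ and $\Mr\bx-$ send exact left module categories to exact ones.

\begin{theorem}\label{thm:B}
Let all tensor categories be finite and pivotal.
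\begin{enumerate}
\item Inner-product $(\cD,\cC)$-bimodule categories form a pivotal 2-category, and their duals are inner-product bimodule categories. The module endofunctors of an inner-product module category form a pivotal finite multitensor category.
\item Perfect inner-product bimodule categories, with all bimodule functors and bimodule natural transformations, form a pivotal tricategory with duals.
\item If a class of inner-product bimodule categories is closed under $\bx$ and duals, up to equivalence of bimodule categories, then all its members are perfect.
\end{enumerate}
\end{theorem}

Invertible and separable inner-product bimodule categories are perfect. So are all inner-product bimodule categories over fusion categories, if the field is algebraically closed of characteristic zero. In general the hypothesis cannot be dropped:

\begin{theorem}\label{thm:C}
Over every field there are inner-product bimodule categories ${}_{\Vect}\cM_\cC$ and ${}_\cC\cN_{\Vect}$ such that $\cM\bx\cN$ admits no inner-product structure.
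\end{theorem}

Part i) of Theorem \ref{thm:B} is due to \cite{Sch}, and is treated with relative Serre functors in \cite{Shi,FGJS}. The view of objects as 1-morphisms whose double adjoints give the Serre functor is taken from \cite{FGJS}. The Serre functor of an exact tensor product is computed in \cite{CJ+}, where the invertible case is studied. For spherical fusion categories see also \cite{CM}. Our argument needs no Serre functors and no formula for the inner hom of a tensor product.

That $\bx$ does not preserve exactness is shown by Gainutdinov and Laugwitz \cite{GL}. They introduce perfect module categories over a braided category and discuss a version for bimodule categories. Our definition and Lemma \ref{lem:criterion} are adapted from their work. What Theorem \ref{thm:C} adds is that inner-product structures on both factors do not prevent the failure.

\paragraph{Structure of the article}
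Section \ref{sec:prelim} collects the facts on module categories that we need. Theorem \ref{thm:A} is proved in Section \ref{sec:tricat}. Section \ref{sec:inner} treats inner products, and Section \ref{sec:pivotal} contains the proofs of Theorems \ref{thm:B} and \ref{thm:C}.

\section{Preliminaries on module categories}\label{sec:prelim}

Let $\Bbbk$ be any field. Tensor categories and module categories are finite, and functors between them are linear. We write $\Fun_\cD(\cM,\cX)$ for the category of right exact module functors, $\Mod(\cD)$ for the resulting 2-category of left $\cD$-module categories, and $\Bimod(\cC,\cD)$ for that of $(\cD,\cC)$-bimodule categories. Horizontal composition is denoted $\circ$ and vertical composition $\cdot$. The left and right adjoints of $F$ are $F^l$ and $F^r$.

Duals have evaluations $c^*\otimes c\to\unit$ and $c\otimes\ld c\to\unit$. We write $L_c=c\act-$ and $R_c=-\ract c$, so that $R_c^l=R_{\ld c}$ and $R_c^r=R_{c^*}$. An action that is right exact in each variable is exact in each variable, since $L_c$ has both adjoints and $\Hom(x,c\act m)\cong\Hom(c^*\act x,m)$ is left exact in $c$.

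We take two facts from \cite{DSS19}, see Corollary 2.13 and Theorem 3.3 there. The source \cite{Sch} relies on them as well.
\begin{itemize}
\item[(A)] A right (left) exact functor has a right (left) adjoint. An adjoint of a (bi)module functor is a (bi)module functor, with the mates of the given constraints, and the unit and counit are (bi)module transformations.
\item[(B)] Every left $\cC$-module category $\cN$ is equivalent to the category $\cC_B$ of right modules over an algebra $B\in\cC$. For a right $\cC$-module category $\cM$, the category $\cM\bx\cN:=\cM_B$ of $B$-modules in $\cM$ is finite, and $m\bx n:=m\ract n$ is a tensor product. That is, restriction is an equivalence from right exact functors on $\cM\bx\cN$ to $\cC$-balanced functors on $\cM\times\cN$ that are right exact in each variable.
\end{itemize}

\paragraph{The tensor product}
By the universal property, module functors $F,G$ induce $F\bx G$ with $(F\bx G)(m\bx n)\cong Fm\bx Gn$, and $\bx$ is a pseudofunctor of two variables. It therefore carries commuting actions of $\cD$ on $\cM$ and of $\cE$ on $\cN$ to actions on $\cM\bx\cN$. These are right exact, as every object of $\cM_B$ is a cokernel of a map between objects $m\bx n$. Since restriction is fully faithful, a module constraint on a right exact functor out of $\cM\bx\cN$ is the same as a constraint on its restriction that is compatible with the balancing. In particular we get pseudofunctors
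\[
\bx\colon\Bimod(\cC,\cD)\times\Bimod(\cE,\cC)\to\Bimod(\cE,\cD).
\]

\paragraph{Exact module categories}
Evaluation at $\unit$ is an equivalence $\Fun_\cD(\cD,\cM)\simeq\cM$. We use the letter $m$ both for an object and for the exact functor $d\mapsto d\act m$. Thus
\begin{equation}\label{eq:objects}
F(m)=F\circ m,\qquad d\act m=m\circ R_d,\qquad m\ract c=R_c\circ m .
\end{equation}
Recall that $\cM$ is \emph{exact} if $P\act m$ is projective whenever $P\in\cD$ is projective.

\begin{lemma}[\cite{EO}]\label{lem:exact}
The following are equivalent: \textup{i)} $\cM$ is exact; \textup{ii)} every module functor out of $\cM$ is exact; \textup{iii)} $m^r$ is right exact for all $m\in\cM$.
\end{lemma}
\begin{proof}
Let $P$ be a projective cover of $\unit$. The functor $P\act-$ commutes with module functors and reflects exactness. If $\cM$ is exact, it splits all short exact sequences in $\cM$. So i) implies ii), which contains iii). Finally, iii) implies i) because $\Hom(Q\act m,-)\cong\Hom(Q,m^r(-))$ for all $Q\in\cD$.
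\end{proof}

By (A), module functors between exact module categories therefore have all iterated adjoints.

\paragraph{Dual categories}
For a $(\cD,\cC)$-bimodule category $\cM$, the $(\cC,\cD)$-bimodule categories $\Mr$ and $\Ml$ are $\cM^\op$, with $c\act m\ract d$ given by $\ld d\act m\ract\ld c$ and by $d^*\act m\ract c^*$, respectively. Clearly ${}^{\#}(\Mr)\simeq\cM$. By Lemma \ref{lem:exact} ii), passing to the opposite category preserves exactness.

We let $\cC$ act on $\Fun_\cD(\cM,\cX)$ by $c\act K=K\circ R_c$. The next lemma is well known, see \cite[Prop.~2.4.10]{DSS20}.

\begin{lemma}\label{lem:fun}
Let $\cM$ be a $(\cD,\cC)$-bimodule category and $\cN$ a $(\cC,\cE)$-bimodule category. There are equivalences of $\cC$- and $\cE$-module categories
\begin{align}
\Ml\bx\cX&\simeq\Fun_\cD(\cM,\cX), & m\bx x&\mapsto x\circ m^l,\label{eq:dual}\\
\Fun_\cD(\cM\bx\cN,\cX)&\simeq\Fun_\cC(\cN,\Fun_\cD(\cM,\cX)), & K&\mapsto\bigl(n\mapsto K(-\bx n)\bigr).\label{eq:curry}
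\end{align}
Both are pseudonatural in $\cX\in\Mod(\cD)$, and the second also in $\cM$ and $\cN$.
\end{lemma}
\begin{proof}
By (A), $m\mapsto m^l$ is an equivalence $\Ml\to\Fun_\cD(\cM,\cD)$. It respects the actions, since $(d^*\act m\ract c^*)^l=R_d\circ m^l\circ R_c$. For $\cX=\cD_B$, a $B$-module in $\Fun_\cD(\cM,\cD)$ is the same as an object of $\Fun_\cD(\cM,\cD_B)$. So \eqref{eq:dual} is an equivalence by (B), and in particular $\Fun_\cD(\cM,\cX)$ is finite.

Cokernels of right exact functors are computed pointwise. Hence the right side of \eqref{eq:curry} is the category of balanced $\cD$-module functors $\cM\times\cN\to\cX$ that are right exact in each variable, and \eqref{eq:curry} is the universal property. Equivariance and pseudonaturality are given by the isomorphisms $(F\bx G)(m\bx n)\cong Fm\bx Gn$.
\end{proof}

\section{The tricategory and its duals}\label{sec:tricat}

In this section we prove Theorem \ref{thm:A} by identifying bimodule categories with the strict 2-functors
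\[
H_\cM=\Fun_\cD(\cM,-)\colon\Mod(\cD)\to\Mod(\cC).
\]

\subsection{The Yoneda embedding}

\begin{lemma}\label{lem:yoneda}
Precomposition $F\mapsto F^*$ is an equivalence from the category of right exact bimodule functors $\cM\to\cM'$ to the category of pseudonatural transformations $H_{\cM'}\to H_\cM$ and modifications.
\end{lemma}
\begin{proof}
First forget the $\cC$-actions and regard $H_\cM$ and $H_{\cM'}$ as 2-functors to $\mathsf{Cat}$. They are then representable. By the bicategorical Yoneda lemma \cite[Ch.~8]{JY}, $F\mapsto F^*$ is an equivalence from $\Fun_\cD(\cM,\cM')$ to the category of pseudonatural transformations between them. In particular, the components of such transformations are linear and right exact.

An object $c\in\cC$ acts by the transformation $R_c^*$. So to make $F^*$ a transformation with values in $\Mod(\cC)$ is to give invertible modifications $F^*\circ R_c^*\cong R_c^*\circ F^*$, natural and monoidal in $c$. By full faithfulness, these are isomorphisms $R_c\circ F\cong F\circ R_c$ of $\cD$-module functors, natural and monoidal in $c$. This is a bimodule structure on $F$. For the same reason, a modification respects these data exactly when it comes from a bimodule transformation.
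\end{proof}

\subsection{Transport of structure}

We use two general facts about tricategories, neither of which involves module categories. First, 2-categories, 2-functors, pseudonatural transformations and modifications form a Gray-category, hence a tricategory \cite{GPS,Gu13}. This remains so if the 1- and 2-morphisms are both reversed. Second, a tricategory structure can be transported along local biequivalences.

\begin{proposition}[{\cite{GPS}, \cite[\S7.4]{Gu13}, \cite{Gu12}}]\label{prop:transport}
Let $\cT$ be a tricategory. For its objects $a,b,c$, suppose we are given bicategories $\cS(a,b)$, biequivalences $H\colon\cS(a,b)\to\cT(a,b)$, pseudofunctors $\bx\colon\cS(b,c)\times\cS(a,b)\to\cS(a,c)$ and objects $I_a\in\cS(a,a)$. Suppose that $H(M\bx N)$ is equivalent to the composite of $HM$ and $HN$, pseudonaturally in $M$ and $N$, and that $HI_a\simeq1_a$. Then $\cS$ is an algebraic tricategory with composition $\bx$ and units $I_a$, and $H$ with these equivalences extends to a triequivalence.
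\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:curry} and by evaluation at $\unit$,
\begin{equation}\label{eq:comp}
H_{\cM\bx\cN}\simeq H_\cN H_\cM\quad\text{and}\quad H_\cC\simeq 1_{\Mod(\cC)},
\end{equation}
the first pseudonaturally in $\cM$ and $\cN$. So the 2-functors equivalent to some $H_\cM$ include the identities and are closed under composition. Together with all pseudonatural transformations and modifications they form a Gray-category, whose objects we label by the finite tensor categories. Let $\cG$ be this Gray-category with 1- and 2-morphisms reversed. By Lemma \ref{lem:yoneda}, $H\colon\Bimod(\cC,\cD)\to\cG(\cC,\cD)$ is a biequivalence. Proposition \ref{prop:transport} now gives the tricategory.

Duals of 1-morphisms are understood as in \cite{Sch}: the snake identities hold up to invertible 3-morphisms. By \eqref{eq:dual} and \eqref{eq:curry},
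\[
\Fun_\cC(H_\cM\cX,\cY)\simeq\Fun_\cC(\Ml\bx\cX,\cY)\simeq\Fun_\cD(\cX,H_{\Ml}\cY),
\]
pseudonaturally in $\cX$ and $\cY$. So $H_\cM$ is left biadjoint to $H_{\Ml}$. By \eqref{eq:comp} and Lemma \ref{lem:yoneda}, the unit and counit come from bimodule functors $\cM\bx\Ml\to\cD$ and $\cC\to\Ml\bx\cM$. These satisfy the snake identities up to isomorphism, since $H$ is a triequivalence. Thus $\Ml$ is a left dual of $\cM$. As ${}^{\#}(\Mr)\simeq\cM$, the category $\Mr$ is a right dual of $\cM$.
\end{proof}

\begin{remark}
The associator and the unit constraints are compatible with \eqref{eq:comp}. Evaluating on an identity functor shows that they are the usual ones, induced by $(m\bx n)\bx k\mapsto m\bx(n\bx k)$ and by the actions. By uniqueness of duals we also have
\begin{equation}\label{eq:dualprod}
(\cM\bx\cN)^\#\simeq\cN^\#\bx\Mr .
\end{equation}
\end{remark}

\section{Inner products as isomorphisms of adjoints}\label{sec:inner}

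From now on tensor categories carry pivotal structures $p_c\colon c\to c^{**}$. Then $\Mr\simeq\Ml$ and $\cM^{\#\#}\simeq\cM$. We restate the definition of an inner product in terms of adjoints, and then extend it to functors, tensor products and duals.

\subsection{Double adjoints}

Adjoints are unique up to unique isomorphism, they compose, and pseudofunctors $\Phi$ preserve them. This gives canonical isomorphisms $(G\circ F)^l\cong F^l\circ G^l$ and $\Phi(F^l)\cong\Phi(F)^l$, which are natural and compatible with each other and with the constraints of $\Phi$. We suppress them, together with these constraints.

A \emph{pivotal structure} on a 2-category with adjoints is then a natural family of isomorphisms $a_F\colon F\to F^{ll}$ with $a_{G\circ F}=a_G\circ a_F$. A pseudofunctor $\Phi$ is \emph{pivotal} if $a_{\Phi F}=\Phi(a_F)$. For an object $c$ of a pivotal tensor category put $j_c=p_{\ld c}\colon\ld c\to c^*$. On any right module category this gives isomorphisms
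\[
j_c\colon R_c^l\to R_c^r\qquad\text{and}\qquad a_c:=(j_c)^l\colon R_c\to R_c^{ll}.
\]
For left actions we likewise write $j_c\colon L_c^l\to L_c^r$ for the isomorphism induced by $p_{\ld c}^{-1}$.

\begin{remark}\label{rem:mate}
Let $F$ have module constraint $\phi_c\colon F\circ R_c\to R_c\circ F$. Then $(\phi_c)^l$ is the constraint of $F^l$ at $\ld c$. Indeed, $\phi$ is natural and monoidal in $c$, so the mate of $\phi_c$ with respect to $R_c$ is $\phi_{\ld c}^{-1}$. Taking the remaining mate, with respect to $F$, is the definition of the constraint of $F^l$. The same holds for right adjoints and for left actions.
\end{remark}

The inner hom of a $(\cD,\cC)$-bimodule category is defined by $\Hom(x,d\act m)\cong\Hom(\langle x,m\rangle,d)$.

\begin{definition}[{\cite[Def.~5.2]{Sch}}]
A \emph{left inner product} on $\cM$ is a natural isomorphism $\langle x,m\rangle\cong\langle m,x\rangle^*$ that respects the $\cD$-actions on both arguments and the $\cC$-balancing, where left and right duals are identified by the pivotal structures. A \emph{right inner product} is the mirror image, with values in $\cC$. An \emph{inner-product bimodule category} has both. An \emph{inner-product module category} is a left $\cD$-module category with a left inner product \textup(the case $\cC=\Vect$\textup).
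\end{definition}

\begin{lemma}\label{lem:dictionary}
The following data on $\cM$ are equivalent.
\begin{enumerate}
\item A left inner product.
\item Module isomorphisms $I_m\colon m^l\to m^r$, natural in $m$, with $I_{m\circ R_d}=j_d\circ I_m$ and $I_{R_c\circ m}=I_m\circ j_c$.
\item Exactness of $\cM$ over $\cD$, and module isomorphisms $a_m\colon m\to m^{ll}$, natural in $m$, with
\begin{equation}\label{eq:a}
a_{m\circ R_d}=a_m\circ a_d\qquad\text{and}\qquad a_{R_c\circ m}=a_c\circ a_m .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By definition $\langle-,m\rangle=m^l$. Also $\langle m,-\rangle^*=m^r$, because
\[
\Hom(d\act m,x)\cong\Hom(m,\ld d\act x)\cong\Hom(\langle m,x\rangle,\ld d)\cong\Hom(d,\langle m,x\rangle^*).
\]
The structure isomorphisms of the inner hom are defined by moving $d$ or $c$ across $\Hom$ with the duality. For the action on $x$ they are therefore the module constraints of $m^l$ and $m^r$. For the action on $m$ and for the balancing they are $(m\circ R_d)^l\cong R_d^l\circ m^l$ and $(R_c\circ m)^l\cong m^l\circ R_c^l$, and the same with $r$. So ii) restates i).

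Given ii), the functor $m^r\cong m^l$ is right exact, so $\cM$ is exact by Lemma \ref{lem:exact}. The formulas $a_m=(I_m)^l$ and $I_m=(a_m)^r$ pass between ii) and iii).
\end{proof}

\subsection{Functors, tensor products and duals}

\begin{proposition}\label{prop:local}
For each module functor $F\colon\cM\to\cM'$ between inner-product $\cD$-module categories there is a unique module isomorphism $a_F\colon F\to F^{ll}$ with
\begin{equation}\label{eq:def}
a_{F\circ m}=a_F\circ a_m\qquad\text{for all }m\in\cM .
\end{equation}
These isomorphisms form a pivotal structure. If $F$ is a bimodule functor between bimodule categories with left inner products, then $a_F$ is a bimodule transformation.
\end{proposition}
\begin{proof}
By \eqref{eq:objects}, a module transformation $F\to F'$ is a family $t_m\colon F\circ m\to F'\circ m$, natural in $m$, with $t_{m\circ R_d}=t_m\circ1$. Equation \eqref{eq:def} forces $t_m=(1\circ a_m^{-1})\cdot a_{F\circ m}$. This family has the required property, because the two factors $a_d$ coming from \eqref{eq:a} cancel. Naturality of $a_F$ in $F$ follows from naturality of $a_{F\circ m}$. Since $a_{G\circ F\circ m}=a_G\circ a_F\circ a_m$, uniqueness gives $a_{G\circ F}=a_G\circ a_F$.

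For bimodule categories, the second equation in \eqref{eq:a} says that $a_{R_c}=a_c$. Let $\phi$ and $\phi'$ be the $\cC$-module constraints of $F$ and $F^{ll}$. Naturality of $a$ with respect to $\phi_c$ gives
\[
(\phi_c)^{ll}\cdot(a_F\circ a_c)=(a_c\circ a_F)\cdot\phi_c .
\]
By Remark \ref{rem:mate}, $(\phi_c)^{ll}=\phi'_{{}^{**}c}$. As $\phi'$ is natural in $c$, we may cancel $a_c$ and obtain $\phi'_c\cdot(a_F\circ1)=(1\circ a_F)\cdot\phi_c$.
\end{proof}

\begin{proposition}\label{prop:tensor}
Let ${}_\cD\cM_\cC$ and ${}_\cC\cN_\cE$ have left inner products, and suppose that $\cM\bx\cN$ is exact over $\cD$. Then $\cM\bx\cN$ has a canonical left inner product. For bimodule functors $F\colon\cM\to\cM'$ and $G\colon\cN\to\cN'$ between two such pairs,
\begin{equation}\label{eq:boxpiv}
a_{F\bx G}=a_F\bx a_G .
\end{equation}
\end{proposition}
\begin{proof}
The action $\cM\times\cC\to\cM$ is a tensor product, so we may take $\cM\bx\cC=\cM$, with $F\bx1=F$ and $1\bx R_c=R_c$. For $n\colon\cC\to\cN$ we then have $m\bx n=(1\bx n)\circ m$. Put
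\[
a_{m\bx n}:=(1\bx a_n)\circ a_m .
\]
This is natural in $m$ and $n$. It is balanced, since by \eqref{eq:a}
\[
a_{(m\ract c)\bx n}=(1\bx a_n)\circ a_c\circ a_m=\bigl(1\bx(a_n\circ a_c)\bigr)\circ a_m=a_{m\bx(c\act n)} .
\]
Because $\cM\bx\cN$ is exact, $x\mapsto x^{ll}$ is an autoequivalence of $\Fun_\cD(\cD,\cM\bx\cN)\simeq\cM\bx\cN$, and in particular right exact. By the universal property, the $a_{m\bx n}$ extend uniquely to a natural isomorphism $a_x\colon x\to x^{ll}$. The equation $a_{x\circ R_d}=a_x\circ a_d$ can be checked on $x=m\bx n$, where it follows from the one for $m$. So $\cM\bx\cN$ is an inner-product module category, and Proposition \ref{prop:local} applies to it.

Now let $F$ be a bimodule functor and $G$ any left $\cC$-module functor. As $\bx$ is a pseudofunctor, $(F\bx G)\circ(1\bx n)\cong(1\bx(G\circ n))\circ F$, naturally in $F$, $G$ and $n$. Hence
\[
(a_F\bx a_G)\circ a_{m\bx n}=\bigl(1\bx(a_G\circ a_n)\bigr)\circ a_F\circ a_m=a_{Fm\bx Gn}=a_{F\bx G}\circ a_{m\bx n},
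\]
using \eqref{eq:def} in the last two steps. The two sides of \eqref{eq:boxpiv} thus agree on all objects $m\bx n$, so they are equal. The case $F=1$, $G=R_e$ reads $a_{R_e}=a_e$ on $\cM\bx\cN$. This is the remaining equation of \eqref{eq:a}.
\end{proof}

\begin{lemma}\label{lem:dual}
A right inner product on $\cM$ induces a left inner product on $\Ml$, and a left inner product induces a right one.
\end{lemma}
\begin{proof}
The two statements are mirror images, since $\Ml\simeq\Mr$. We prove the first. Write $\check m=m\ract-\colon\cC\to\cM$. By the mirror image of Lemma \ref{lem:dictionary} ii), we are given module isomorphisms $I_m\colon\check m^l\to\check m^r$, natural in $m$ and compatible with $j$ for both actions. As an object of $\Ml$, the functor $m$ is $\check m^\op\circ\delta$, where $\delta=(-)^*\colon\cC\to{}^{\#}\cC$ is an equivalence of module categories.

Taking opposites exchanges left and right adjoints and reverses natural transformations. So $\delta^{-1}\circ I_m^\op$ is a module isomorphism from the left to the right adjoint of $\check m^\op\circ\delta$, natural in $m$. The objects $c$ and $d$ act on $\Ml$ as $c^*$ and $d^*$ act on $\cM$. Hence the two equations in Lemma \ref{lem:dictionary} ii) are the given equations at $c^*$ and $d^*$, provided that $(p_{\ld x})^*=p_x^{-1}$ for $x=c,d$. This identity holds for every pivotal structure.
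\end{proof}

\section{The pivotal tricategory}\label{sec:pivotal}

It remains to control the exactness hypothesis in Proposition \ref{prop:tensor}. We first prove the main theorem and then show that the hypothesis can fail.

\subsection{Perfect bimodule categories}

\begin{definition}[{\cite[Def.~4.5]{Sch}}]
A \emph{pivotal tricategory with duals} is a tricategory whose hom bicategories have adjoints and pivotal structures, in which all pseudofunctors $M\bx-$ and $-\bx N$ are pivotal, and in which every 1-morphism has a right dual.
\end{definition}

Perfectness can be tested on just two tensor products. The following lemma is needed for maximality and for the examples, but not for the construction.

\begin{lemma}\label{lem:criterion}
If $\cM\bx\Mr$ is exact over $\cD$, then so is $\cM\bx\cN$ for every exact left $\cC$-module category $\cN$. Hence $\cM$ is perfect if $\cM\bx\Mr$ and $\Mr\bx\cM$ are exact left module categories.
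\end{lemma}
\begin{proof}
By \eqref{eq:dual}, $\cM\bx\cN\simeq\Fun_\cC(\Mr,\cN)$, pseudonaturally in $\cN$. Let $u\in\cM\bx\Mr$ correspond to the identity. Then every $x\in\cM\bx\cN$ is isomorphic to $(1\bx G)\circ u$ for some $G\in\Fun_\cC(\Mr,\cN)$. The functors $G^r$ and $u^r$ are exact, since their domains are exact module categories. So $x^r\cong u^r\circ(1\bx G^r)$ is right exact, and Lemma \ref{lem:exact} applies. For the last claim, apply this also to $\Mr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
i) By Lemma \ref{lem:dictionary}, inner-product categories are exact, so all module functors between them have adjoints. Proposition \ref{prop:local} gives the pivotal structures and Lemma \ref{lem:dual} the inner products on the duals. The category $\Fun_\cD(\cM,\cM)$ is finite by \eqref{eq:dual}.

ii) The unit $\cC$ is perfect. It has inner products, since for it \eqref{eq:a} just says that $p$ is monoidal. Perfect bimodule categories are closed under $\#$, and under $\bx$ by associativity and \eqref{eq:dualprod}. A perfect $\cM$ is exact on both sides, because $\cM\bx\cC$ and $\Mr\bx\cD$ are exact left module categories. By Proposition \ref{prop:tensor} and its mirror image, the tensor product of two perfect inner-product bimodule categories is therefore again one.

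The 2- and 3-morphisms are those of $\Bimod$, so the tricategory structure is inherited from Theorem \ref{thm:A}. So are the duals, by i). The hom 2-categories are pivotal by i). Setting $F=1$ or $G=1$ in \eqref{eq:boxpiv} shows that $\cM\bx-$ and $-\bx\cN$ are pivotal.

iii) If $\cM$ is in the class, then $\cM\bx\Mr$ and $\Mr\bx\cM$ admit inner products. They are thus exact, and $\cM$ is perfect by Lemma \ref{lem:criterion}.
\end{proof}

The multitensor category in i) is a tensor category if $\cM$ is indecomposable and $\Bbbk$ is algebraically closed \cite{EO}.

\begin{example}
By Lemma \ref{lem:criterion}, an inner-product bimodule category $\cM$ is perfect in each of the following cases.
\begin{enumerate}
\item $\cM$ is invertible. Then $\cM\bx\Mr\simeq\cD$ and $\Mr\bx\cM\simeq\cC$. In particular the $*$-Brauer--Picard groupoid of \cite{Sch} is not affected by Theorem \ref{thm:C}.
\item $\cM$ is separable on both sides, so that $\Mr\simeq\cC_B$ and $\cM\simeq\cD_{B'}$ for separable algebras $B$, $B'$. Every $y\in\cM\bx\Mr\simeq\cM_B$ is a summand of $y\ract B$, and $(P\act y)\ract B$ is projective for projective $P$. The same argument applies to $\Mr\bx\cM$.
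\item $\cC$ and $\cD$ are fusion categories and $\Bbbk$ is algebraically closed of characteristic zero. Then $\cM$ is semisimple. By \eqref{eq:dual}, both products are categories of module endofunctors of semisimple module categories, and these are semisimple \cite{ENO}. In this setting the theorem of \cite{Sch} holds as printed.
\end{enumerate}
\end{example}

\subsection{A counterexample}

We use a cocommutative Hopf algebra $\Lambda$ in a semisimple symmetric category $\cV$, chosen in one of two ways.
\begin{itemize}
\item[(a)] If $\operatorname{char}\Bbbk\neq2$, let $\cV$ be the category of super vector spaces and $\Lambda$ the exterior algebra on two odd primitive generators.
\item[(b)] If $\operatorname{char}\Bbbk=q>0$, let $\cV=\Vect$ and let $\Lambda$ be the algebra of functions on $\mathbb Z/q$.
\end{itemize}
In both cases $\Lambda^*\cong\Lambda$ as $\Lambda$-modules in $\cV$; in (a) this is because the top degree is even. The dual algebra $\Lambda^*$ is an exterior algebra in (a) and $\Bbbk[\mathbb Z/q]$ in (b), so its modules in $\cV$ do not form a semisimple category.

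Let $\cC$ be the symmetric finite tensor category of $\Lambda$-modules in $\cV$, with forgetful functor $\omega\colon\cC\to\cV$. All categories get the pivotal structure defined by their symmetry, so $\omega$ is pivotal. Let $\cM$ be $\cV$ as a $(\Vect,\cC)$-bimodule category, and let $\cN$ be $\cV$ as a $(\cC,\Vect)$-bimodule category, where $\cC$ acts through $\omega$. The failure of exactness in case (b) appears in \cite{GL}. Our way of obtaining the inner products is that of $\otimes$-Frobenius functors \cite{JaYa}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
We first find an isomorphism $\theta\colon\omega^l\to\omega^r$ of $\cC$-bimodule functors. As $\cV$ is semisimple, the right module functor $\omega^r$ is exact. It is therefore left adjoint to a right module functor $\cC\to\cV$, which has the form $L_y\circ\omega$ with $y\in\cV$. So $\omega^r\cong\omega^l(y^*\otimes-)$. Evaluating at $\unit$ gives $\Lambda\cong\Lambda^*\cong\Lambda\otimes y^*$, and applying $\unit\otimes_\Lambda-$ gives $y\cong\unit$. This yields $\theta$ as an isomorphism of right module functors. It is also one of left module functors, because the symmetries convert the right module constraints of $\omega$, and hence of its adjoints, into the left ones.

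For $m\in\cM$ we have $\check m=L_m\circ\omega$. Put
\[
I_m=\theta\circ j_m\colon\ \omega^l\circ L_m^l\to\omega^r\circ L_m^r .
\]
This is an isomorphism of right module functors, natural in $m$. It is compatible with the left action on $m$ because $j$ is monoidal. Compatibility with the right action is the equation $j_c\circ\theta=\theta\circ j_{\omega c}$, under the identification $\omega\circ L_c\cong L_{\omega c}\circ\omega$. By Remark \ref{rem:mate}, this holds because $\theta$ is a left module transformation and $\omega$ is pivotal. So $\cM$ has a right inner product.

The mirror image of this argument applies to the inclusion $\Vect\to\cV$ in place of $\omega$, since both of its adjoints take the even part. It gives a left inner product on $\cM$. Thus $\cM$ is an inner-product bimodule category, and by symmetry so is $\cN$.

The functor $\omega^r$ is exact and faithful, so by monadicity $\cN\simeq\cC_B$ for the algebra $B=\omega^r(\unit)=\Lambda^*$. By (B), $\cM\bx\cN$ is the category of $\Lambda^*$-modules in $\cV$. It is not semisimple, and so not exact over $\Vect$. By Lemma \ref{lem:dictionary} it admits no inner product.
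\end{proof}

\begin{remark}
The step of \cite{Sch} that fails is Proposition 5.6. There the inner product is defined on the objects $m\bx n$ and then extended by the universal property. That property applies to right exact functors, whereas $\langle x,-\rangle^*=x^r$ is right exact for all $x$ only if $\cM\bx\cN$ is exact.
\end{remark}

\end{document}
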